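# A short proof of the monotonicity principle for generalized moment problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beiglböck and Griessler proved that every finite-cost optimizer of a generalized moment problem with Borel cost is concentrated on a finitely minimal set. Their proof rests on Kellerer's multi-marginal duality theory for analytic sets and on the Jankov–von Neumann selection theorem. We give a short proof that uses neither. It takes place on the underlying space itself and needs only the Hahn–Banach and Riesz theorems, the completeness of $L^2$, and elementary facts about Polish spaces. It also shows that the domination hypothesis of the theorem is unnecessary.

## 1. Introduction

### The theorem

Let $E$ be a Polish space, $c:E\to(-\infty,+\infty]$ a Borel function, and $\mathcal F$ a family of real-valued Borel functions on $E$. All measures are finite, nonnegative and Borel. We write $\mu(f)=\int f\,d\mu$, with the convention $\infty-\infty=\infty$. Let $\Pi_{\mathcal F}$ be the set of probability measures $\pi$ such that every $f\in\mathcal F$ is $\pi$-integrable and $\pi(f)=0$. The *generalized moment problem* is to minimize $\pi(c)$ over $\Pi_{\mathcal F}$.

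Two finitely supported measures $\alpha,\alpha'$ on $E$ are *competitors* if
$$\alpha(E)=\alpha'(E)\qquad\text{and}\qquad \alpha(f)=\alpha'(f)\quad\text{for all } f\in\mathcal F .$$
A set $\Gamma\subseteq E$ is *finitely minimal*, or *$c$-monotone*, if $\alpha(c)\le\alpha'(c)$ whenever $\alpha,\alpha'$ are competitors and $\alpha$ is concentrated on $\Gamma$. The support of $\alpha'$ may lie anywhere in $E$.

**Theorem 1.** *Suppose that all but countably many functions in $\mathcal F$ are continuous. If $\gamma\in\Pi_{\mathcal F}$ satisfies*
$$\gamma(c)=\min_{\pi\in\Pi_{\mathcal F}}\pi(c)\in\mathbb R,$$
*then $\gamma$ is concentrated on a finitely minimal Borel set.*

Beiglböck and Griessler [3, Theorem 1.4] proved this under two hypotheses:

1. There is $g:E\to[0,\infty)$ such that each $f\in\mathcal F$ satisfies $|f|\le a_fg$ for some constant $a_f$.
2. Either all functions in $\mathcal F$ are continuous, or $\mathcal F$ is countable.

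Theorem 1 contains their theorem, since it drops the first hypothesis and covers both cases of the second.

### Previous proofs

In classical optimal transport, the theorem says that optimal plans are $c$-cyclically monotone. See Gangbo and McCann [10] for continuous costs, and Beiglböck, Goldstern, Maresch and Schachermayer [2] for Borel costs. Beiglböck and Juillet [4] treated martingale transport.

To my knowledge, the simplest existing proof of the general theorem is that of [3], which builds on [2, 4]. For each $l$, it forms the analytic set $M\subseteq E^l$ of tuples that support an improvable measure, subject to suitable truncations. A dichotomy derived from Kellerer's duality theorem [12] says that either $M$ can be avoided by deleting a $\gamma$-null set from $E$, or $M$ carries a nonzero measure with marginals at most $\gamma$. In the second case, improvements are chosen by the Jankov–von Neumann theorem and integrated, contradicting optimality. Much of the work lies in Kellerer's theorem, whose proof uses Choquet's capacitability theorem. Later variants [1, 8] use the same dichotomy.

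Other arguments cover special cases. Zaev [14] derives monotonicity from duality for linearly constrained transport with continuous, integrably bounded data. In general there is a duality gap, even in classical transport [5, Example 1.1]. Ehrlacher, Lelotte and Nenna [9] revisit two-marginal transport by differentiation of measures, under an additional integrability assumption on the cost.

### What is new

The contribution is a direct proof of Theorem 1. It uses no sets of improvable tuples, no transport duality theorem, no analytic sets, no measurable selection and no truncations, and it treats all support sizes at once.

The idea is that once the data have been made continuous, there is no duality gap on a compact set. The resulting dual solutions need not converge as the set grows. We therefore keep only one of their consequences, inequality (1) below. This inequality passes to increasing unions, and so extends from neighbourhoods of compact sets to the whole space.

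The ingredients have the following sources.

- Subsidy functions were introduced for classical transport by Beiglböck and Schachermayer [6], who constructed them from Kellerer's theorem and Komlós' lemma.
- Step 2 is a standard proof of a Komlós-type lemma; compare [13] and [7, Lemma A1.1]. Such a lemma is combined with capacitability in [5, Appendix].
- Step 3 is Ulam's tightness argument, which is also the simplest case of Choquet's capacitability argument.
- Step 4 is the usual passage from approximate dual solutions to monotonicity, as in [14].

No result of these papers is assumed below.

## 2. Proof of Theorem 1

**Reduction to continuous data.** Countably many Borel functions on a Polish space can be made continuous by passing to a finer Polish topology with the same Borel sets. This is a textbook fact [11, Theorem 13.11], and its short proof is given in the Appendix. So we may assume that $c$ and all $f\in\mathcal F$ are continuous.

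The set $\{c<\infty\}$ is then open, hence Polish, and it carries $\gamma$. A competitor that charges its complement has infinite cost. We may therefore replace $E$ by this set and assume that $c$ is real-valued.

Fix a complete compatible metric $d$. Let $H$ be the linear span of $\mathcal F\cup\{1\}$. The function $c$ and all $h\in H$ are continuous and $\gamma$-integrable.

**Subsidies.** Fix $\varepsilon>0$. For $A\subseteq E$, let $S(A)$ be the set of Borel functions $u:E\to[0,\infty]$ such that $\gamma(u)\le\varepsilon$ and
$$\alpha(c)\le\alpha'(c)+\alpha(u)\tag{1}$$
for all competitors $\alpha,\alpha'$ that are both concentrated on $A$. The set $S(A)$ is convex, and it decreases as $A$ increases. Call $A$ *good* if $S(A)\ne\emptyset$. The empty set is good, and subsets of good sets are good. We shall show that $E$ is good.

**Step 1. Every compact set $K$ is contained in a good open set.**

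We may assume $K\neq\emptyset$. Put $\rho=\gamma|_K$, and for $\varphi\in C(K)$ define
$$p(\varphi)=\inf\{\rho(h):h\in H,\ h\ge\varphi\text{ on }K\}.$$
Then $\rho(\varphi)\le p(\varphi)\le\rho(K)\max_K\varphi$, and $p$ is sublinear. By the Hahn–Banach theorem, there is a linear functional $\nu\le p$ on $C(K)$ with $\nu(-c)=p(-c)$.

If $\varphi\le0$, then $\nu(\varphi)\le p(\varphi)\le0$. So $\nu$ is a measure on $K$, by the Riesz theorem. For $h\in H$ we have $\nu(\pm h)\le p(\pm h)=\rho(\pm h)$, so $\nu(h)=\rho(h)$. Hence $\gamma-\rho+\nu\in\Pi_{\mathcal F}$, and the optimality of $\gamma$ gives
$$\rho(c)+p(-c)=\rho(c)-\nu(c)\le0.\tag{2}$$

By the definition of $p(-c)$, there is $h\in H$ with $c+h\ge0$ on $K$ and $\rho(c+h)<\varepsilon$. Adding a small constant to $h$, we may assume $c+h>0$ on $K$. The open sets
$$\{x:\ d(x,K)<1/n,\ \ c(x)+h(x)>0\}$$
decrease to $K$. By dominated convergence, one of them, say $U$, satisfies $\int_U(c+h)\,d\gamma<\varepsilon$.

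Put $u=(c+h)\mathbf 1_U\ge 0$. For competitors $\alpha,\alpha'$ concentrated on $U$,
$$\alpha(c)-\alpha'(c)=\alpha(c+h)-\alpha'(c+h)\le\alpha(u).$$
Thus $u\in S(U)$.

**Step 2. If $A_1\subseteq A_2\subseteq\cdots$ are good, then $A=\bigcup_nA_n$ is good.**

With $e^{-\infty}=0$, the numbers
$$m_n=\inf\{\gamma(e^{-2u}):u\in S(A_n)\}$$
increase to a limit $m\le1$. Choose $u_n\in S(A_n)$ with $\gamma(e^{-2u_n})\le m+1/n$. For $k\ge n$ we have $(u_n+u_k)/2\in S(A_n)$, so $\gamma(e^{-u_n}e^{-u_k})\ge m_n$. Therefore
$$\gamma\big((e^{-u_n}-e^{-u_k})^2\big)\le2\,(m+1/n-m_n).$$
Thus $(e^{-u_n})$ is Cauchy in $L^2(\gamma)$, and some subsequence $(u_{n_j})$ converges $\gamma$-almost everywhere in $[0,\infty]$.

Define $u=\limsup_ju_{n_j}$ at every point of $E$. By Fatou's lemma, $\gamma(u)\le\varepsilon$. Let $\alpha,\alpha'$ be competitors concentrated on $A$. Their supports are finite, so they lie in $A_n$ for all large $n$. Since integration against $\alpha$ is a finite sum with positive weights,
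$$\alpha(c)-\alpha'(c)\le\limsup_j\alpha(u_{n_j})\le\alpha(u).$$
Thus $u\in S(A)$.

**Step 3. The space $E$ is good.**

Suppose not. Let $(x_j)$ be dense in $E$, and put $A_0=E$. If $A_{n-1}$ is closed and not good, then by Step 2 there is $N_n$ such that
$$A_n=A_{n-1}\cap\bigcup_{j\le N_n}\{x:d(x,x_j)\le1/n\}$$
is closed and not good. The set $K=\bigcap_nA_n$ is closed and totally bounded, hence compact. By Step 1, it lies in a good open set $U$.

Since $A_n$ is not good, there is $y_n\in A_n\setminus U$. For each $n$, all but finitely many terms of this sequence lie in $A_n$, which is covered by finitely many balls of radius $1/n$. So the sequence is totally bounded and has a convergent subsequence. The limit lies in every closed set $A_n\setminus U$, hence in $K\setminus U=\emptyset$. This is a contradiction.

**Step 4. Conclusion.**

Applying Step 3 with $\varepsilon=2^{-n}$ gives Borel functions $u_n\ge0$ with $\gamma(u_n)\le2^{-n}$ that satisfy (1) for all competitors on $E$. The Borel set
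$$\Gamma=\Big\{x:\sum_nu_n(x)<\infty\Big\}$$
has full $\gamma$-measure. If $\alpha,\alpha'$ are competitors and $\alpha$ is concentrated on $\Gamma$, then $\alpha(u_n)\to0$, so (1) gives $\alpha(c)\le\alpha'(c)$. ∎

## 3. Complements

Nothing in this section is needed for Theorem 1.

### Domination is a real restriction

The usual constraints defining martingale measures on $E=\mathbb R^{\mathbb N}$ include the increments $f_n(x)=x_{n+1}-x_n$. Given any constants $a_n\ge0$, some path $x$ has $|f_n(x)|>na_n$ for every $n$. Hence no finite function $g$ satisfies $|f_n|\le a_ng$ for all $n$. This family of constraints is covered by Theorem 1 but does not satisfy the hypotheses of [3].

### Measures that are not optimal

The same proof extends the subsidy bound of [6, Section 3] from classical transport to generalized moment problems.

**Proposition 2.** *Let $\mathcal F$ be as in Theorem 1. Suppose that $\gamma\in\Pi_{\mathcal F}$, that $c\in L^1(\gamma)$, and that*
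$$\Delta:=\gamma(c)-\inf_{\pi\in\Pi_{\mathcal F}}\pi(c)<\infty.$$
*Then there is a Borel function $u:E\to[0,\infty]$ with $\gamma(u)\le\Delta$ such that (1) holds for all competitors on $E$.*

*Proof.* Make the same reduction as in Section 2. Optimality was used only in (2), which now holds with $\Delta$ in place of $0$. Steps 1–3 therefore apply to every $\varepsilon>\Delta$.

The sets $S(E)$ corresponding to $\varepsilon=\Delta+1/n$ are nonempty, convex and decreasing in $n$. Run the argument of Step 2 with these sets in place of $S(A_n)$. It gives a function $u$ satisfying (1), and Fatou's lemma gives $\gamma(u)\le\Delta$.

Finally, put $u=\infty$ on the discarded set $\{c=\infty\}$. If $\alpha$ or $\alpha'$ charges that set, the right side of (1) is infinite. ∎

### Kellerer's dichotomy as a corollary

The main result imported by the earlier proof [3, Lemma 4.1] follows quickly from Theorem 1. So Section 2 replaces both that proof and the theory behind its key lemma.

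**Corollary 3** (Kellerer [12]; see [2, Proposition 2.1]). *Let $\mu$ be a probability measure on a Polish space $X$, and let $M\subseteq X^l$ be analytic. Then either there is a Borel set $G\subseteq X$ with $\mu(G)=1$ and $G^l\cap M=\emptyset$, or $M$ carries a nonzero measure all of whose marginals are at most $\mu$.*

*Proof.* Write $M=z(P)$, where $P$ is Polish and $z=(z_1,\dots,z_l):P\to X^l$ is continuous. Let $E$ be the disjoint union of $X$ and $P$, with $c=0$ on $X$ and $c=-1$ on $P$. For each $\varphi\in C_b(X)$ with $\mu(\varphi)=0$, let $\mathcal F$ contain the function equal to $\varphi$ on $X$ and to $\frac1l\sum_i\varphi\circ z_i$ on $P$. A probability measure $\pi$ belongs to $\Pi_{\mathcal F}$ exactly when
$$\pi|_X+\frac1l\sum_{i=1}^l(z_i)_\#(\pi|_P)=\mu .$$

If some such $\pi$ charges $P$, then $\frac1l z_\#(\pi|_P)$ gives the second alternative. Otherwise $\mu$ is optimal, and by Theorem 1 it is concentrated on a finitely minimal Borel set $G\subseteq X$. If $z(t)\in G^l$ for some $t\in P$, then $\delta_t$ would be a strictly cheaper competitor of $\frac1l\sum_i\delta_{z_i(t)}$. Hence $G^l\cap M=\emptyset$. ∎

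## Appendix: making Borel functions continuous

This is the standard argument from [11, Section 13]. Let $(E,\tau)$ be Polish. Call a topology on $E$ *admissible* if it is Polish, contains $\tau$, and consists of $\tau$-Borel sets. Such a topology has the same Borel sets as $\tau$.

(a) Countably many admissible topologies $\tau_n$ generate an admissible topology. Indeed, the generated topology has a countable base of Borel sets. It also makes $E$ homeomorphic to the diagonal of the Polish space $\prod_n(E,\tau_n)$. This diagonal is closed, because each $\tau_n$ contains the Hausdorff topology $\tau$.

(b) If $B$ is open in an admissible topology, then $B$ and $E\setminus B$ are Polish subspaces. Their topological sum is an admissible topology in which $E\setminus B$ is open.

By (a) and (b), the sets that are open in some admissible topology form a $\sigma$-algebra containing $\tau$. So they include all Borel sets. Given Borel functions $\varphi_n:E\to(-\infty,\infty]$, apply (a) once more to make all the sets $\{\varphi_n<q\}$ and $\{\varphi_n>q\}$, for $q\in\mathbb Q$, open at the same time. Every $\varphi_n$ is then continuous. ∎
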